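\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}[2]{\langle #1\rangle_{#2}}

\title{Deciding whether a hereditary class of relational structures has finitely many primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm which decides whether a class of finite relational structures, described by finitely many forbidden substructures, contains finitely many prime structures, and which lists them when it does.
The signature is arbitrary and is part of the input.
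Such algorithms were known for permutations and for graphs.
Ours rests on a description of the unavoidable substructures of large prime structures, valid in every arity.
This description also shows that a large prime structure of arity at most $k$ contains many large prime substructures, any two of which share at most $k$ elements.
The constant $k$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Graphs, tournaments, posets, permutations and hypergraphs can all be built by substitution from \emph{prime} objects, also called simple or indecomposable.
When a hereditary class has only finitely many primes, its members are encoded by trees over a finite set of labels, and many questions about the class become questions about these trees.
For instance, a permutation class with this property has an algebraic generating function~\cite{AA05}.
One would therefore like to recognize the property from the list of forbidden substructures.
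This has been achieved for permutations~\cite{BRV08} and for graphs~\cite{BCJO19}, each time through a case analysis of large primes which is specific to the objects at hand~\cite{BHV08a,CKOS16}.

The purpose of this article is to solve the problem for all finite relational structures, with any number of relations of any arities.
We show that a large prime structure contains a large prime substructure lying in one of two simple configurations, which we call chains and fans.
Both are encoded by words, so that the problem reduces to a question on finite automata.
As a further consequence, we extend to relational structures, with the best possible constant, the theorem of Brignall, Huczynska and Vatter on almost disjoint simple subpermutations~\cite{BHV08a}.

Section~\ref{sec:background} collects definitions and elementary facts on modules.
Section~\ref{sec:results} states the results and compares them with earlier work.
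The proof of the structure theorem splits according to a parameter called depth: large depth is treated in Section~\ref{sec:chains}, and bounded depth in Section~\ref{sec:fans}.
Section~\ref{sec:algo} describes the algorithm.
We close with examples in Section~\ref{sec:examples}, the first of which proves that our constant is optimal.

\section{Background on relational structures and modules}
\label{sec:background}

\subsection{Structures and hereditary classes}

A \emph{signature} $\sigma$ is a finite set of relation symbols, each with a positive arity.
Throughout, $k\ge 2$ is an upper bound on these arities, and $[n]=\{1,\dots,n\}$.
A \emph{structure} $A$ is a finite non-empty set with a relation $R\subseteq A^r$ for each symbol $R$ of arity $r$.
Tuples may have repeated entries.
We identify a subset of $A$ with the substructure that it induces, and we count structures up to isomorphism.

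A class of structures is \emph{hereditary} if it is closed under taking substructures.
For a sentence $\varphi$ of monadic second-order logic (MSO), we write $\Av(\varphi)$ for the hereditary class of structures having no substructure which satisfies $\varphi$.
This class is itself defined by an MSO sentence.
Every class given by a finite set $B$ of forbidden substructures has this form: let $\varphi$ say that the structure is isomorphic to a member of $B$.
The axioms of graphs, posets, tournaments or uniform hypergraphs only add finitely many structures to $B$.

\subsection{Modules and prime structures}

\begin{defi}
A \emph{context} over $U\subseteq A$ is an expression
\[
\gamma=R(u_1,\dots,u_{i-1},\square,u_{i+1},\dots,u_r),
\]
where $R$ is a relation symbol and the \emph{entries} $u_j$ belong to $U$.
The set of entries is the \emph{support} $\supp\gamma$.
We write $\gamma(x)$ for the statement obtained by putting $x$ in the place of $\square$.
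The context \emph{separates} $x$ from $y$ if exactly one of $\gamma(x)$ and $\gamma(y)$ is true.
\end{defi}

A support has at most $k-1$ elements.
If $\gamma$ separates $x$ from $y$, then it separates any third element from exactly one of them.

\begin{defi}
A subset $M$ of $U$ is a \emph{module} of $U$ if every context over $U$ which separates two elements of $M$ has its support in $M$.
A structure is \emph{prime} if it has at least three elements and its only modules are the empty set, the singletons and the whole set.
\end{defi}

\begin{rem}\label{rem:replace}
Equivalently, $M$ is a module when the following holds: in a tuple having an entry outside $M$, the entries in $M$ can be replaced by any elements of $M$ without changing the truth value of any relation.
\end{rem}

This is the notion attached to substitution, see~\cite{MR84,EM94,BRV11}.
It gives the homogeneous sets of a graph and the intervals of a permutation, seen as a pair of linear orders.
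The next facts are classical, and we prove them for completeness.

\begin{lem}\label{lem:basic}
Let $M$ and $N$ be modules of $U$.
\begin{enumerate}
\item The set $M\cap N$ is a module of $U$, the set $M\cap V$ is a module of $V$ for all $V\subseteq U$, and every module of $M$ is a module of $U$.
\item If $N\not\subseteq M$, then $M\setminus N$ is a module of $U$.
\item Let $z\in M$ and $V=(U\setminus M)\cup\{z\}$. Let $\pi:U\to V$ send $M$ to $z$ and fix the other elements.
Then $\pi^{-1}(W)$ is a module of $U$ for every module $W$ of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows directly from the definition.

For (2), let $\gamma$ separate two elements $x,y$ of $M\setminus N$, so that $\supp\gamma\subseteq M$.
If an entry of $\gamma$ lies in $N$, replace it by an element of $N\setminus M$.
Since $x,y\notin N$, the new context still separates $x$ from $y$ by Remark~\ref{rem:replace}.
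This is impossible, as it has an entry outside $M$.

For (3), suppose that $\gamma$ separates $x,y\in\pi^{-1}(W)$ and has an entry $u\notin\pi^{-1}(W)$.
The set $M$ is contained in $\pi^{-1}(W)$ or disjoint from it, so $u\notin M$ or $x,y\notin M$.
In both cases the tuples of $\gamma(x)$ and $\gamma(y)$ have an entry outside $M$.
By Remark~\ref{rem:replace}, the image of $\gamma$ under $\pi$ separates $\pi(x)$ from $\pi(y)$.
It has the entry $\pi(u)\notin W$, a contradiction.
\end{proof}

We call the map $\pi$ the \emph{contraction of $M$ to $z$}.

\subsection{Closures and tight sets}

For $X\subseteq U$, let $\cl{X}{U}$ be the smallest module of $U$ containing $X$.
Lemma~\ref{lem:basic} gives three rules:
\begin{align}
\cl{X}{V}&\subseteq\cl{X}{U} &&\text{if } X\subseteq V\subseteq U, \label{eq:mono}\\
\cl{X}{V}&=\cl{X}{U} &&\text{if } \cl{X}{U}\subseteq V\subseteq U, \label{eq:restrict}\\
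\pi(\cl{X}{U})&\subseteq\cl{\pi(X)}{V} &&\text{if $\pi:U\to V$ is a contraction.} \label{eq:contract}
\end{align}
To check~\eqref{eq:restrict}, put $M=\cl{X}{U}$.
Then $\cl{X}{M}$ is a module of $U$, hence equals $M$, and~\eqref{eq:mono} applies to $M\subseteq V\subseteq U$.

All the prime substructures in this article are obtained from the following notion.

\begin{defi}
A set $X\subseteq U$ is \emph{tight in $U$} if $X\subseteq\cl{x,y}{U}$ for all distinct $x,y\in X$.
\end{defi}

\begin{lem}\label{lem:tight}
If $X$ is tight in $U$ and $|X|\ge3$, then there is a prime $P$ with $X\subseteq P\subseteq U$.
\end{lem}

\begin{proof}
Choose a minimal $P\subseteq U$ in which $X$ is tight, and suppose that $P$ has a module $M\ne P$ with $|M|\ge2$.
If $|M\cap X|\ge2$, then $X\subseteq M$, and $X$ is tight in $M$ by~\eqref{eq:restrict}.
Otherwise contract $M$ to one of its elements, chosen in $X$ if possible.
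The contraction fixes $X$ pointwise, so $X$ is tight in its image by~\eqref{eq:contract}.
Both cases contradict minimality.
\end{proof}

\subsection{Three tools from combinatorics and logic}
\label{ssec:tools}

A sequence $T_1,\dots,T_L$ of tuples of equal length is \emph{indiscernible over} a set $C$ if, for every $r$, all the concatenations $T_{l_1}\cdots T_{l_r}$ with $l_1<\dots<l_r$ satisfy the same atomic formulas with parameters in $C$, equalities included.
We also write $T_l$ for the set of entries of $T_l$, and we put $T_I=\bigcup_{l\in I}T_l$.
For an indiscernible sequence, every increasing bijection $I\to I'$ between sets of indices induces an isomorphism $C\cup T_I\to C\cup T_{I'}$ which fixes $C$ pointwise.

\smallskip\noindent\textbf{Ramsey's theorem.}
Given $\sigma$, $k$, $L$ and a bound on $|C|$, one can compute a length from which every sequence of tuples of a common length at most $k$ has a subsequence of length $L$ which is indiscernible over $C$.
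Indeed, color the $k$-sets of indices by the atomic formulas they satisfy, take a homogeneous set of size $L+k$, and drop its last $k$ elements.
This suffices because an atomic formula involves at most $k$ elements.

\smallskip\noindent\textbf{The B\"uchi--Elgot--Trakhtenbrot theorem.}
From an MSO sentence on finite words, one can compute a finite automaton accepting the words which satisfy it (see~\cite{Lib04}).

\smallskip\noindent\textbf{The composition theorem.}
The \emph{$q$-type} of a structure is the set of MSO sentences of quantifier rank at most $q$ which it satisfies.
There are finitely many $q$-types, and one can test whether two given structures have the same.
The $q$-type of the disjoint union of $A_1,\dots,A_r$, with a unary predicate added for each part, depends only on the $q$-types of the $A_i$ (see~\cite{Mak04}).

\section{The results and their context}
\label{sec:results}

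\subsection{Main statements, and comparison with earlier work}

\begin{theo}\label{thm:decide}
There is an algorithm which, given a signature $\sigma$ and an MSO sentence $\varphi$, decides whether $\Av(\varphi)$ contains finitely many prime structures, and lists them if so.
In particular, this applies to every class given by finitely many forbidden substructures.
\end{theo}

For finitely many forbidden substructures, this was proved for permutations by Brignall, Ru\v{s}kuc and Vatter~\cite{BRV08}, and for graphs by Brignall, Choi, Jeong and Oum~\cite{BCJO19}.
For other binary structures, the theorem of Schmerl and Trotter~\cite{ST93} gives a search which stops when the number of primes is finite, but runs forever otherwise.
Cerbai and Claesson~\cite[Section~3]{CC26} recently pointed out this limitation for Cayley permutations.
To our knowledge, no decision procedure was available for digraphs, for Cayley permutations, or for relations of arity three or more.

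Theorem~\ref{thm:decide} comes from a structural result involving two configurations (Definitions~\ref{def:chain} and~\ref{def:fan}).
A \emph{chain} consists of a root and a sequence of small layers, each of which sees all earlier layers but the last one as copies of the root.
A \emph{fan} consists of a core of at most $k$ elements and an indiscernible sequence of disjoint tuples of length at most $k$.

\begin{theo}\label{thm:structure}
Let $\sigma$ have arities at most $k$, where $k\ge2$.
For all $n\ge3$ and $m\ge1$, one can compute an integer $S(n,m)$ with the following property.
Every prime structure with more than $S(n,m)$ elements contains a set $K$ and prime substructures $P_1,\dots,P_m$ such that
\[
|K|\le k,\qquad |P_i|\ge n,\qquad P_i\cap P_j\subseteq K\quad(i\ne j),
\]
and such that all the $P_i$ lie in one chain or in one fan.
For every $k\ge2$, there is such a signature for which $|K|\le k$ cannot be replaced by $|K|\le k-1$, even when $m=2$.
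\end{theo}

Brignall, Huczynska and Vatter~\cite[Theorem~1.1]{BHV08a} proved that a long simple permutation contains two long simple subpermutations sharing at most two entries.
In Section~5 of that paper they raise the possibility of an analogue for relational structures, and observe that it would have to allow larger intersections.
Theorem~\ref{thm:structure} is such an analogue, and determines the exact size of the intersection for modules as defined above.

Unavoidable substructures of large primes are known for permutations~\cite{BHV08a}, for graphs~\cite{CKOS16,MT18} and for tournaments~\cite{Kim17}; see also~\cite{PZ09} for infinite graphs and posets.
These papers give explicit lists, and are in this respect more precise than Theorem~\ref{thm:structure} for the objects they cover.

We borrow several ideas from this literature.
Our chains are a version in higher arity of the pin sequences of~\cite{BHV08a} and of the chains of~\cite{CKOS16}, and the division of the proof according to the presence of a long chain comes from the same papers.
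Automata were applied to pin sequences in~\cite{BRV08}, and the possibility of treating chains of graphs by MSO logic is noted in~\cite{BCJO19}.
The main new ingredient is the treatment of structures without long chains.
Section~\ref{sec:fans} replaces the case analyses by a contraction argument which does not depend on the nature of the relations.

\subsection{From forbidden substructures to generating functions}

A structure is \emph{ordered} if a distinguished binary symbol $<$ is interpreted as a strict linear order.
A \emph{combinatorial specification} of a class is a finite system of equations which describes it from objects of size one by disjoint unions and Cartesian products~\cite{FS09}.
For ordered structures, the output of Theorem~\ref{thm:decide} can be turned into an enumeration.

\begin{cor}\label{cor:spec}
If $\Av(\varphi)$ is a class of ordered structures with finitely many primes, then a combinatorial specification of it can be computed from $\sigma$ and $\varphi$, and its generating function is algebraic.
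\end{cor}

Algebraicity is due to Albert and Atkinson~\cite{AA05} for permutations and to Oudrar and Pouzet~\cite{OP14} for ordered binary structures; an effective version for Cayley permutations is in~\cite{CC26}.
The technique, which is to refine the substitution decomposition by finitely many properties so that all unions are disjoint, is that of~\cite{BHV08b,BBPPR17}.
We only check that it carries over to any arity.

\subsection{Open directions}

We have not tried to make the algorithm efficient.
The bound $S(n,m)$ is a tower of exponentials whose height grows with $n$ and $m$, far above what is known for graphs~\cite{MT18}.
The complexity of the problem for a fixed signature remains to be determined.
Also, Fra\"{\i}ss\'e's intervals, defined through local isomorphisms, differ in general from modules, and our results do not address them.

\section{Prime structures of large depth}
\label{sec:chains}

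\subsection{Depth and chains}

For $a\in A$, let $G_a$ be the digraph on $A\setminus\{a\}$ with an arc $x\to c$ whenever $c$ is an entry of a context separating $x$ from $a$.
For $b\ne a$, the vertices reachable from $b$ form, together with $a$, a module of $A$.
Indeed, a context separating two of these elements separates one of them from $a$.
So all the digraphs $G_a$ are strongly connected when $A$ is prime.

\begin{defi}
The \emph{depth} of a prime structure is the largest distance from a vertex to another in any of the digraphs $G_a$.
\end{defi}

\begin{defi}\label{def:chain}
A \emph{chain of length $t$} is a disjoint union $U=\{a\}\cup L_0\cup\dots\cup L_t$ of a \emph{root} and of \emph{layers} of size at most $2k$, with distinguished \emph{pins} $p_i\in L_i$, such that:
\begin{enumerate}
\item[(C1)] a context over $U$ whose support meets $L_j$ separates no element of $L_0\cup\dots\cup L_{j-2}$ from $a$;
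\item[(C2)] for $1\le i\le t$, some context $\gamma_i$ with $p_i\in\supp\gamma_i\subseteq\{a\}\cup L_{i-1}\cup L_i$ separates $p_{i-1}$ from $a$.
\end{enumerate}
\end{defi}

The root and any run of consecutive layers form a chain again.
The goal of this section is the following.

\begin{prop}\label{prop:deep}
Let $n\ge3$.
A prime structure of depth at least $m(n+4)$ contains a chain with $m$ prime substructures of size at least $n$, any two of which share at most the root.
\end{prop}

It follows from the two lemmas below, by cutting a chain into $m$ disjoint runs of $n+4$ layers.

\subsection{Extracting a chain}

\begin{lem}
A prime structure of depth at least $t$ contains a chain of length $t$.
\end{lem}

\begin{proof}
Take a shortest path $p_0\to\dots\to p_t$ in some $G_a$, and let $D_i$ be the set of vertices at distance $i$ from $p_0$.
There is no arc from $D_i$ to $D_j$ when $i\le j-2$.
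Hence a context whose support meets $D_j$ separates no element of $D_0\cup\dots\cup D_{j-2}$ from $a$.

For $1\le i\le t$, take a context which has $p_i$ as an entry and separates $p_{i-1}$ from $a$.
Its support lies in $\{a\}\cup D_0\cup\dots\cup D_i$.
Replace its entries in $D_0\cup\dots\cup D_{i-2}$ by $a$, one at a time.
The entry $p_i$ is present throughout, so no replacement changes the value of the context at $p_{i-1}$ or at $a$.
Call the result $\gamma_i$.
Let $L_i$ consist of $p_i$ and of the elements of $D_i$ which are entries of $\gamma_i$ or $\gamma_{i+1}$, when these are defined.
Then $|L_i|\le2k$, and (C1) and (C2) hold.
\end{proof}

\subsection{Prime substructures of a chain}

\begin{lem}
In a chain $U$ of length $t$, the set $\{p_3,\dots,p_{t-1}\}$ is tight.
Hence, for $n\ge3$, a chain of length $n+3$ contains a prime structure of size at least $n$.
\end{lem}

\begin{proof}
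Let $M$ be a module of $U$. We first establish two rules.

\emph{(a) If $p_h,p_i\in M$ with $h<i<t$, then $p_{i+1}\in M$.}
The context $\gamma_{i+1}$ separates $p_i$ from $a$, and by (C1) it does not separate $p_h$ from $a$.
So it separates $p_i$ from $p_h$, and its support lies in $M$.

\emph{(b) If $p_i,p_j\in M$ with $2\le i<j$, then $p_{i-1}\in M$ or $p_{i-2}\in M$.}
As above, $\gamma_i$ separates $p_{i-1}$ from $p_{i-2}$.
If neither is in $M$, then by Remark~\ref{rem:replace} they are still separated once the entry $p_i$ is replaced by $p_j$.
But by (C1) the new context separates neither of them from $a$, a contradiction.

Now suppose that $M$ contains two of $p_3,\dots,p_{t-1}$, and let $h<i$ be the two smallest indices of pins in $M$.
Then $i<t$, and $M$ contains $p_i,\dots,p_t$ by (a).
Rule (b) applied to $p_h,p_i$ shows that $h\le1$.
If $i\ge2$, rule (b) applied to $p_i,p_{i+1}$ shows that $h\ge i-2$.
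Thus $i\le3$, which proves tightness.
The last assertion follows from Lemma~\ref{lem:tight}.
\end{proof}

\section{Prime structures of bounded depth}
\label{sec:fans}

\begin{defi}\label{def:fan}
A \emph{fan} $(K;T_1,\dots,T_L)$ consists of a \emph{core} $K$ with $|K|\le k$, and of a sequence of \emph{petals} $T_l$ which is indiscernible over $K$.
The petals are non-empty tuples of at most $k$ distinct elements, disjoint from each other and from $K$.
We write $y_l$ for the first entry of $T_l$.
\end{defi}

\begin{prop}\label{prop:shallow}
Let $n\ge3$ and $m,t\ge1$.
One can compute a size above which every prime structure of depth at most $t$ contains, for some $L$, a fan $(K;T_1,\dots,T_{mL})$ such that $K\cup T_{[L]}$ has a tight set of size $n$.
\end{prop}

Before proving this, we deduce the structure theorem.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $t=m(n+4)$.
If the depth is at least $t$, Proposition~\ref{prop:deep} applies, with $K$ reduced to the root.
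Otherwise take the fan of Proposition~\ref{prop:shallow} and cut its petals into $m$ runs of length $L$.
Each run forms with the core a structure isomorphic to $K\cup T_{[L]}$, which contains a prime of size at least $n$ by Lemma~\ref{lem:tight}.
Two of these primes can meet only in $K$.
The optimality of $k$ is proved in Section~\ref{ssec:optimal}.
\end{proof}

The proof of Proposition~\ref{prop:shallow} has three parts.
We first find a fan in which the closure of any two of the $y_l$ contains the core.
We then show that such a core either produces a tight set or can be contracted to a single element.
Finally we move this element along paths of a digraph $G_b$ until a tight set appears.

\subsection{A first fan}

\begin{lem}\label{lem:first}
Let $t\ge1$ and $L\ge3$.
One can compute a size above which every prime structure $A$ of depth at most $t$ contains a fan $(K;T_1,\dots,T_L)$ with $K\ne\emptyset$ and
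\begin{equation}\label{eq:first}
K\subseteq\cl{y_l,y_{l'}}{K\cup T_l\cup T_{l'}}\qquad\text{for all } l\ne l'.
\end{equation}
\end{lem}

\begin{proof}
Let $N$ be such that any $N$ tuples of length $k$ have a subsequence of length $L$ which is indiscernible over any prescribed set of at most $k$ elements.

\emph{Refining a partition.}
Fix $a\in A$, and let $\sim_0$ be the equivalence relation with classes $\{a\}$ and $A\setminus\{a\}$.
Put $x\sim_{j+1}y$ if $x\sim_jy$ and every context separating $x$ from $y$ has its support in their common $\sim_j$-class.
This is again an equivalence relation.

We claim that $\sim_t$ is equality.
Suppose that $x\sim_ty$ with $x\ne y$, so that $x,y\ne a$.
Take a path $y=c_0\to\dots\to c_d=a$ in $G_x$ with $d\le t$.
Since $c_i$ is an entry of a context separating $c_{i-1}$ from $x$, induction gives $c_i\sim_{t-i}x$.
Hence $a\sim_0x$, which is false.

Let $s_j$ be the number of $\sim_j$-classes, so that $s_0=2$ and $s_t=|A|$.
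Let $f(s)=s\,2^{sN}$, and assume that $|A|$ exceeds the $t$-th iterate of $f$ at $2$.
Then $s_{j+1}>f(s_j)$ for some $j<t$.
With $r=s_jN$, some $\sim_j$-class $Y$ contains a set $Y_0$ of $2^r$ elements which are pairwise inequivalent for $\sim_{j+1}$.

\emph{Splitting a class.}
We build sets $Y_0\supseteq Y_1\supseteq\dots\supseteq Y_r$ with $|Y_l|\ge2^{r-l}$.
Given $Y_{l-1}$, choose a context $\gamma_l$ which separates two of its elements and has an entry $p_l\notin Y$.
The truth value of $\gamma_l$ splits $Y_{l-1}$ into two non-empty parts.
Let $Y_l$ be a largest part, and pick $y_l$ in the other one.
Then $\gamma_l$ separates $y_l$ from $y_{l'}$ for all $l'>l$.

Let $T_l$ be a tuple of length $k$ listing $y_l$ and then the elements of $\supp\gamma_l$, with $p_l$ repeated if necessary.
We have
\begin{equation}\label{eq:supp}
\supp\gamma_l\subseteq\cl{y_l,y_{l'}}{T_l\cup T_{l'}}\qquad(l<l').
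\end{equation}
Keep $N$ indices $l$ for which $p_l$ lies in the same $\sim_j$-class $Y'\ne Y$.

\emph{Choosing a core.}
If $Y'=\{a\}$, put $K_0=\{a\}$.
Otherwise $Y$ and $Y'$ both lie in $A\setminus\{a\}$.
Let $i<j$ be the largest index for which they lie in a common $\sim_i$-class $D$.
Some context $\delta$ with $\supp\delta\not\subseteq D$ separates an element of $Y$ from an element of $Y'$.
This context separates no two $\sim_{i+1}$-equivalent elements of $D$.
So it is constant on $Y$ and on $Y'$, and it separates every $y_l$ from $p_l$.
Put $K_0=\supp\delta$.
In both cases $K_0$ is non-empty, has at most $k-1$ elements, and satisfies~\eqref{eq:first} by~\eqref{eq:supp}.

\emph{Making the petals disjoint.}
Pass to a subsequence $T_1,\dots,T_L$ which is indiscernible over $K_0$, and write $T_l(h)$ for the $h$-th entry of $T_l$.
If $T_l(h)\in K_0$ for some $l$, then coordinate $h$ is constant along the sequence.
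If $T_l(h)=T_{l'}(h')$ for some $l<l'$, then this holds for all $l<l'$.
It follows that $T_2(h)=T_3(h')=T_1(h)=T_2(h')$, so coordinates $h$ and $h'$ are both constant.

The first coordinate is not constant.
If no coordinate is, put $K=K_0$.
Otherwise let $K$ be the set of values of the constant coordinates, and delete these coordinates.
In this case $K\subseteq\supp\gamma_l$ for all $l$, so~\eqref{eq:first} follows from~\eqref{eq:supp}.
Finally delete every coordinate which repeats an earlier one; by indiscernibility, these are the same in all the tuples.
What remains is the required fan.
\end{proof}

\subsection{Contracting the core}

Fix a set $T\subseteq A$.
We say that $Y\subseteq T$ \emph{catches} an element $c\in A$ if
\[
c\in\cl{y,y'}{T\cup\{c\}}\qquad\text{for all distinct }y,y'\in Y.
\]
Only $c$ is added to $T$ here, and this is what keeps the core small in the next subsection.
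If $Y$ catches $c$, then so does every subset of $Y$.

\begin{lem}\label{lem:catch}
Let $Y\subseteq T$, and let $F\subseteq A$ be a non-empty set with $F\subseteq\cl{y,y'}{T\cup F}$ for all distinct $y,y'\in Y$.
Then one of the following holds:
\begin{enumerate}
\item $T\cup F$ has a tight set of size $n$;
\item by removing fewer than $n$ elements from $Y$, we obtain a set which catches every element of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z=\cl{F}{T\cup F}$.
Then $Z\subseteq\cl{y,y'}{T\cup F}$ for all distinct $y,y'\in Y$.
So every subset of $Y\cap Z$ is tight in $T\cup F$, and (1) holds if $|Y\cap Z|\ge n$.

Otherwise let $c\in F$, and let $y,y'$ be distinct elements of $Y\setminus Z$.
The contraction of $Z$ to $c$ fixes $y$, $y'$ and $c$, and its image lies in $T\cup\{c\}$.
By~\eqref{eq:contract} and~\eqref{eq:mono}, we get $c\in\cl{y,y'}{T\cup\{c\}}$.
Thus $Y\setminus Z$ catches $c$.
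\end{proof}

\subsection{Proof of Proposition~\ref{prop:shallow}}

Put $L=(t+1)n$.
Choose $N$ such that any $N-n-3$ tuples of a common length at most $k$ have a subsequence of length $mL$ which is indiscernible over any prescribed set of at most $3k+ntk$ elements.
By Lemma~\ref{lem:first}, a large enough prime structure of depth at most $t$ contains a fan $(K;T_1,\dots,T_{mN})$ with $K\ne\emptyset$ which satisfies~\eqref{eq:first}.

\medskip\noindent\textbf{Step 1: closures spread in one direction.}
In $K\cup T_{[4]}$, let $M$ be the closure of $\{y_1,y_2\}$ and $M'$ that of $\{y_3,y_4\}$.
Both contain $K$.
Suppose that $y_3,y_4\notin M$ and $y_1,y_2\notin M'$.
By Lemma~\ref{lem:basic}(2), the set $M\setminus M'$ is then a module.
It contains $y_1$ and $y_2$ and is smaller than $M$, which is impossible.

Reversing the order of the petals preserves indiscernibility and~\eqref{eq:first}.
So we may assume that $y_e\in M$ for some $e\in\{3,4\}$.
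Put $U=K\cup T_{[N]}$.
Applying indiscernibility to the indices $(l,l',j,j+1)$ if $e=3$, and to $(l,l',j-1,j)$ if $e=4$, we obtain
\begin{equation}\label{eq:forward}
y_j\in\cl{y_l,y_{l'}}{U}\qquad\text{whenever } l<l' \text{ and } l'+1<j<N.
\end{equation}
If $U$ has a tight set of size $n$, the proposition holds, with $N$ in the role of $L$.
We assume from now on that it has none.

\medskip\noindent\textbf{Step 2: two elements are caught.}
For $l<l'\le N-2$, consider the closure of $\{y_l,y_{l'}\}$ in $K\cup T_{\{l,l',N-1,N\}}$.
Its intersection $F$ with $K\cup T_{N-1}\cup T_N$ does not depend on $l$ and $l'$, by indiscernibility.
By~\eqref{eq:restrict},
\begin{equation}\label{eq:F}
F\subseteq\cl{y_l,y_{l'}}{T_l\cup T_{l'}\cup F}.
\end{equation}
The set $F$ contains two distinct elements $b\in K$ and $b'=y_{N-4+e}$.

Let $X=\{y_1,\dots,y_n\}$.
For each $x\in X$, fix a path of length at most $t$ from $b'$ to $x$ in the digraph $G_b$ of the whole structure, and fix a context witnessing each of its arcs.
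Let $C$ be the union of $F$ and of the supports of all these contexts, so that $|C|\le3k+ntk$.
Choose a set $J'\subseteq\{n+2,\dots,N-2\}$ of size $mL$ such that $(T_l)_{l\in J'}$ is indiscernible over $C$.
These petals avoid $C$, since an element of $C$ lying in one of them would lie in all of them.
They therefore form a fan with any subset of $C$ of size at most $k$ as its core.

Let $J$ consist of the first $L$ elements of $J'$, and put $T=T_J$ and $Y=\{y_l:l\in J\}$.
Catching refers to this set $T$ from now on.
By~\eqref{eq:F}, Lemma~\ref{lem:catch} applies to $Y$ and $F$.
Its first outcome is excluded, because $T\cup F\subseteq U$.
So some $Y_0\subseteq Y$ with $|Y_0|\ge L-(n-1)$ catches both $b$ and $b'$.

\medskip\noindent\textbf{Step 3: following the paths.}
Let $x\in X$.
Let $b'=c_0\to\dots\to c_d=x$ be its path, and let $\eta_i$ be the chosen context which separates $c_{i-1}$ from $b$ and has $c_i$ as an entry.
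Suppose that $Y_{i-1}\subseteq Y_0$ catches $c_{i-1}$; it also catches $b$.

By indiscernibility over $C$, the context $\eta_i$ is constant on $Y$.
So there is $c\in\{b,c_{i-1}\}$ which $\eta_i$ separates from every element of $Y$.
Put
\[
F_i=\{c\}\cup\supp\eta_i,
\]
a subset of $C$ with at most $k$ elements.
For distinct $y,y'\in Y_{i-1}$, the module $\cl{y,y'}{T\cup F_i}$ contains $c$, because $c$ is caught.
Since $\eta_i$ separates $c$ from $y$, this module contains all of $F_i$.

Apply Lemma~\ref{lem:catch} to $Y_{i-1}$ and $F_i$.
In its first outcome, the fan $(F_i;(T_l)_{l\in J'})$ proves the proposition.
In the second, we obtain $Y_i\subseteq Y_{i-1}$ with $|Y_i|\ge|Y_{i-1}|-(n-1)$ which catches $c_i$, and we continue along the path.

\medskip\noindent\textbf{Step 4: the first outcome must occur.}
Suppose that it occurs for no $x$ and no $i$.
For each $x\in X$, the final set $Y_d$ catches $x$ and has at least $L-(t+1)(n-1)=t+1\ge2$ elements.
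As $T\cup\{x\}\subseteq U$, it follows that $X\subseteq\cl{Y}{U}$.
On the other hand, by~\eqref{eq:forward}, the closure in $U$ of any two elements of $X$ contains $Y$.
So $X$ is a tight set of size $n$ in $U$, contrary to the assumption made in Step~1. \qed

\section{The decision algorithm}
\label{sec:algo}

By Theorem~\ref{thm:structure}, a hereditary class has infinitely many primes if and only if infinitely many of its primes embed in chains or fans.
Algorithm~\ref{alg:main} tests this condition with finite automata, using the codings of Section~\ref{ssec:coding}.

\begin{algorithm}[htbp]
\DontPrintSemicolon
\KwData{A signature $\sigma$ and an MSO sentence $\varphi$.}
\KwResult{The list of the primes of $\Av(\varphi)$, or the answer ``infinitely many''.}
\ForEach{coding, and each subset $Q'$ of its set $Q$}{
 build a trim automaton accepting the marked words $w$ such that $B(w,Q')$ is a prime member of $\Av(\varphi)$\;
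 \If{a transition with a non-empty mark lies on a cycle}{\Return ``infinitely many''}
}
$n\leftarrow k+1+2k\cdot(\text{largest number of transitions of these automata})$\;
\Return the primes of $\Av(\varphi)$ with at most $S(n,1)$ elements\;
\caption{\textsc{Primes}$(\sigma,\varphi)$}\label{alg:main}
\end{algorithm}

\subsection{Coding chains and fans by words}
\label{ssec:coding}

A \emph{coding} consists of a finite alphabet, a set $Q$ of at most $k$ elements, and a rule attaching to each non-empty word $w$ a structure $A(w)$ on
\[
Q\uplus\big(\{\text{positions of }w\}\times[2k]\big).
\]
We require the following.
Fix a relation symbol, and fix for each of its arguments either an element of $Q$ or a column in $[2k]$.
Then the truth of the relation is expressed by a first-order formula in the positions involved, using their order and the letters of $w$.

\begin{lem}\label{lem:coding}
One can compute finitely many codings such that every chain and every fan embeds in some $A(w)$.
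\end{lem}

\begin{proof}
For chains, let $Q=\{a\}$, and take as letters all the structures on $\{a\}\uplus(\{0,1\}\times[2k])$.
Let $w=\theta_0\cdots\theta_t$.
To evaluate a relation on a tuple, let $j$ be the largest position occurring in it, with $j=0$ if there is none.
Rename the entries $(j,h)$ as $(1,h)$, the entries $(j-1,h)$ as $(0,h)$, and all other entries as $a$.
Then read the answer in $\theta_j$.

Given a chain, number the elements of each layer, and let $\theta_j$ extend the structure $\{a\}\cup L_{j-1}\cup L_j$, where $L_{-1}=\emptyset$.
By (C1), in a tuple meeting $L_j$, the entries in $L_0\cup\dots\cup L_{j-2}$ can be replaced by $a$ one at a time.
So the chain embeds in $A(w)$.

For fans, let $Q=[k]$.
We use one coding, on a one-letter alphabet, for each structure $\theta$ on $Q\uplus([k]\times[2k])$.
To evaluate a relation on a tuple, replace each position by its rank among the positions occurring in the tuple, and read the answer in $\theta$.
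Given a fan, let $\theta$ extend the structure formed by its core and its first $k$ petals (all of them, if there are fewer).
By indiscernibility, the fan embeds in $A(w)$, where $w$ has one position for each petal.

Both rules are first-order in the positions.
\end{proof}

\subsection{Correctness of the algorithm}

A \emph{marked word} is a word in which each position also carries a subset of $[2k]$, its \emph{mark}.
For a marked word $w$ and $Q'\subseteq Q$, let $B(w,Q')$ be the subset of $A(w)$ formed by $Q'$ and the pairs $(j,h)$ such that $h$ belongs to the mark of position $j$.

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
Being a module is a first-order property of a set, so there is an MSO sentence $\psi$ defining the primes of $\Av(\varphi)$.
A subset of $B(w,Q')$ is described by a subset of $Q'$ and $2k$ sets of positions.
An element is described by a member of $Q'$, or by a position and a column.
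Substituting these descriptions and the formulas of the coding in $\psi$ gives an MSO sentence on marked words, which holds exactly when $B(w,Q')$ satisfies $\psi$.
By the B\"uchi--Elgot--Trakhtenbrot theorem, the automata of Algorithm~\ref{alg:main} can be computed.

If a transition with a non-empty mark lies on a cycle of a trim automaton, then repeating the cycle yields primes of $\Av(\varphi)$ of unbounded size.

Otherwise each such transition is used at most once in any run, so all the accepted structures have fewer than $n$ elements.
Note that $n\ge3$.
Suppose that $\Av(\varphi)$ had a prime with more than $S(n,1)$ elements.
By Theorem~\ref{thm:structure}, it would contain a prime $P$ of size at least $n$ lying in a chain or a fan.
Then $P\in\Av(\varphi)$ by heredity, and $P$ is isomorphic to some $B(w,Q')$ by Lemma~\ref{lem:coding}, a contradiction.
So the final list, obtained by exhaustive search, is complete.
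\end{proof}

\subsection{A specification for classes of ordered structures}

\begin{proof}[Proof of Corollary~\ref{cor:spec}]
Let $\C=\Av(\varphi)$.
By Theorem~\ref{thm:decide}, we can compute a bound $r_0\ge2$ on the size of its primes.

Call \emph{skeleton} a structure $P$ on $[r]$, with $r\ge2$, in which $<$ is the usual order and no relation contains a constant tuple.
The substitution $P[A_1,\dots,A_r]$ is the structure on the disjoint union of the $A_i$ in which a tuple inside one $A_i$ is evaluated in $A_i$, and any other tuple is evaluated on its projection to $P$.
The modules of an ordered structure $A$ are intervals for $<$.
By Remark~\ref{rem:replace}, a partition of $A$ into non-empty modules $A_1<\dots<A_r$ with $r\ge2$ gives $A=P[A_1,\dots,A_r]$ for a unique skeleton $P$.

Such partitions exist when $|A|\ge2$.
Among those with the fewest parts, call \emph{canonical} the one whose sequence of right endpoints is lexicographically least.
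If it has $r\ge3$ parts, then a set of representatives of the parts is prime.
Indeed, by repeated use of Lemma~\ref{lem:basic}(3), a non-trivial module of this set would allow some parts to be merged.
Hence $r\le r_0$ when $A\in\C$.

For each $r\le r_0$, an MSO sentence with $r$ unary predicates states that these predicates form the canonical partition.
Let $q$ bound the quantifier ranks of these sentences and of the one defining $\C$.
For a fixed $P$, the relations of $P[A_1,\dots,A_r]$ are defined without quantifiers in the disjoint union of the $A_i$ with its parts named.
By the composition theorem, $P$ and the $q$-types of the $A_i$ determine the $q$-type of $P[A_1,\dots,A_r]$, and also whether the $A_i$ form its canonical partition.

For each $q$-type $\tau$ occurring in $\C$, let $\C_\tau\subseteq\C$ be the set of all structures of type $\tau$.
Then $\C=\biguplus_\tau\C_\tau$ and
\[
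\C_\tau=\mathcal Z_\tau\ \uplus\ \biguplus P[\C_{\tau_1},\dots,\C_{\tau_r}].
\]
Here $\mathcal Z_\tau$ is the set of one-element structures of type $\tau$.
The union runs over the tuples $(P,\tau_1,\dots,\tau_r)$ with $r\le r_0$ which give type $\tau$ and a canonical partition.
Each term is in bijection with $\C_{\tau_1}\times\dots\times\C_{\tau_r}$, so this is a specification.

To compute it, start from the one-element members of $\C$, and apply skeletons of size at most $r_0$ to representatives of the types already found, until no new type of a member of $\C$ appears.
Every product has at least two factors, and there is no object of size zero.
The generating functions therefore solve a polynomial system whose Jacobian matrix at the origin is the identity, so they are algebraic.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Structures in which all primes share $k$ elements}
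\label{ssec:optimal}

Take a binary symbol $E$ and a symbol $R$ of arity $k$.
For $s\ge3$, let $A_s$ have the elements
\[
c,\ u_1,\ v_1,\ u_2,\ v_2,\ \dots,\ u_s,\ v_s,\ w_1,\ \dots,\ w_{k-1}.
\]
Let $E$ be the graph whose edges join each $u_i$ to all the elements before it in this list.
Let $R$ consist of the single tuple $(c,w_1,\dots,w_{k-1})$.
For $k=2$, this is a variant of the graph $H_n^*$ of~\cite{CKOS16}.

The set $\{u_1,\dots,u_s\}$ is tight in $A_s$.
To see this, let a module $M$ contain $u_i$ and $u_j$ with $i<j$.
It contains $v_i$, which is adjacent to $u_j$ and not to $u_i$.
It then contains $c$, which is adjacent to $u_i$ and not to $v_i$.
Next it contains $w_1$, because $R(\square,w_1,\dots,w_{k-1})$ separates $c$ from $u_i$.
Finally it contains every $u_h$, which is adjacent to $c$ and not to $w_1$.
By Lemma~\ref{lem:tight}, $A_s$ contains a prime of size at least $s$.

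Now consider a subset with at least three elements which misses one of $c,w_1,\dots,w_{k-1}$.
The relation $R$ is empty on it, so its first two elements in the list form a module, and it is not prime.
We have thus found arbitrarily large prime structures in which all prime substructures contain the same $k$ elements.
This completes the proof of Theorem~\ref{thm:structure}.

\subsection{A chain and a fan of $3$-uniform hypergraphs}

View a $3$-uniform hypergraph as a symmetric ternary relation $R$.
Take the edges $\{i,i+1,i+2\}$ on the vertices $0,\dots,2t+1$, and add an isolated vertex $a$.
This is a chain with $L_i=\{2i,2i+1\}$, $p_i=2i+1$ and $\gamma_i=R(\square,2i,2i+1)$.
Condition (C1) holds because every edge lies within two consecutive layers.

The hypergraph with edges $\{c,y_l,z_l\}$ for $l\in[L]$ is a fan with core $\{c\}$ and petals $(y_l,z_l)$.
A module containing $y_l$ and $y_{l'}$ contains $c$, because of the context $R(\square,z_l,c)$.
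It then contains every $y_h$, because $R(\square,y_h,z_h)$ separates $c$ from $y_l$.
So the $y_l$ form a tight set.

\subsection{Cayley permutations}

A Cayley permutation can be seen as a set of positions carrying a linear order and a strict weak order, which compares the values.
Those of length at least three are simple exactly when this structure is prime~\cite[Section~2]{CC26}.
The axioms of the two orders forbid finitely many structures on at most three elements.
Theorem~\ref{thm:decide} therefore decides whether a finitely based class of Cayley permutations has finitely many simple members, which is the hypothesis of the finiteness theorems of~\cite{CC26}.

\end{document}
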